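\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{Chernoff}{Chernoff's inequality}
\newtheorem*{Harris}{Harris's inequality}
\newtheorem*{Janson}{Janson's inequality}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\SF{\textup{SF}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\O{\mathcal{O}}
\def\U{\mathcal{U}}
\def\Pr{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Re{\operatorname{Re}}

\title[A short proof of the sharp threshold for sum-free sets]{A short proof of the sharp threshold for maximum-size sum-free subsets in even-order abelian groups}
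\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bushaw, Collares Neto, Morris and Smith found the sharp threshold above which the largest sum-free subsets of a random subset of an even-order abelian group lie in maximum-size sum-free subsets of the group. We give a short, self-contained proof of their theorem. It needs no transference or hypergraph container theorem, and uses only Parseval's identity and the inequalities of Chernoff, Harris and Janson.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of extremal combinatorics remain approximately true inside a sparse random set, and general methods are now available for proving this~\cite{BMS2,CG,ST,Sch}. Deciding when such a theorem remains \emph{exactly} true is a more delicate matter. For Tur\'an's theorem the question goes back to Babai, Simonovits and Spencer~\cite{BSS}; the threshold was found by DeMarco and Kahn~\cite{DMK}, and its precise location by Hoshen, Samotij and Zhukovskii~\cite{HS,HSZ}. This paper concerns the corresponding question for sum-free sets.

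A subset $B$ of an abelian group is \emph{sum-free} if no $x,y,z \in B$, distinct or not, satisfy $x+y=z$. Write $\SF(A)$ for the family of largest sum-free subsets of $A$. If $G$ has order $2n$, then $\SF(G)$ consists of the complements of the subgroups of index~$2$, which are called \emph{odd cosets}.\footnote{If $B$ is sum-free and $|B| \ge n$, then $b+B = G \setminus B$ for every $b \in B$. So $|B|=n$, and $B$ is invariant under translation by $B-B$, which makes it a coset of a subgroup.} For the extremal problem in other groups see Diananda and Yap~\cite{DY} and Green and Ruzsa~\cite{GR}.

Now let $A$ be a \emph{$p$-random} subset of $G$, so that the elements of $G$ belong to $A$ independently with probability $p$. It follows from the work of Conlon and Gowers~\cite{CG}, and of Schacht~\cite{Sch} and Samotij~\cite{Sam}, that if $p \gg n^{-1/2}$ then, with high probability, each member of $\SF(A)$ has all but $o(pn)$ of its elements in one odd coset. Balogh, Morris and Samotij~\cite{BMS1} proved that the exceptional elements disappear when $p$ has order $\sqrt{\log n/n}$, and found the right constant for $\Z_{2n}$. The constant for a general group of even order was determined by Bushaw, Collares Neto, Morris and Smith~\cite{BCMS}, in terms of the following parameters.

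\begin{defn}
For an abelian group $G$ of order $2n$, put $R = \{x \in G : 2x=0\}$, $r = |R|$, $\alpha = \log r/\log n$ and $\beta = r/n$. For $\delta>0$, put
$$\lambda^{(\delta)}(G) = \begin{cases} 1/3 & \text{if } \alpha \le 5/6,\\ \alpha - 1/2 & \text{if } \alpha > 5/6 \text{ and } \beta < \delta,\\ 2/(4-\beta) & \text{if } \beta \ge \delta.\end{cases}$$
\end{defn}

\begin{thm}[\cite{BCMS}]\label{thm:BCMS}
Fix $\eps > 0$ and $0 < \delta < \delta_0(\eps)$. Let $A$ be a $p$-random subset of an abelian group $G$ of order $2n$, where $(\log n)^2/n \le p < 1$. Then, as $n \to \infty$,
$$\Pr\Big( A \cap \O \in \SF(A) \textup{ for some } \O \in \SF(G) \Big) \to
\begin{cases}
0 & \textup{if } p \le (1-\eps)\sqrt{\lambda^{(\delta)}(G)\log n/n},\\[0.5ex]
1 & \textup{if } p \ge (1+\eps)\sqrt{\lambda^{(\delta)}(G)\log n/n}.
\end{cases}$$
\end{thm}

Our purpose is to give a simpler proof of this theorem. It is convenient to dispense with $\delta$ by setting
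$$\lambda \,=\, \max\bigg\{ \frac{1}{3-\beta},\, \frac{4\alpha-2}{4-\beta} \bigg\}.$$
We prove the following version, from which Theorem~\ref{thm:BCMS} follows at once (see Section~\ref{sec:constant}).

\begin{thm}\label{thm:main}
Fix $0 < \eps < 1/10$, and let $A$ be a $p$-random subset of an abelian group $G$ of order $2n$. The following hold with high probability as $n \to \infty$.
\begin{itemize}
\item[$(0)$] If $(\log n)^2/n \le p \le (1-\eps)\sqrt{\lambda \log n/n}$, then no member of $\SF(A)$ is contained in an odd coset.
\item[$(1)$] If $p \ge (1+\eps)\sqrt{\lambda \log n/n}$, then every member of $\SF(A)$ equals $A \cap \O$ for some odd coset $\O$.
\end{itemize}
\end{thm}

We call these the 0-statement and the 1-statement. We keep the outline of~\cite{BMS1,BCMS}, the Cayley graphs used there, and the elementary count of their edges, which we reprove. Each of the difficult steps is replaced by a different argument.

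For the 0-statement one must show that $A \cap \O$ can be extended by an element of $A \setminus \O$, with a failure probability small enough to be summed over the odd cosets. In~\cite{BCMS} this is done with Warnke's inequality~\cite{Warnke} and a high moment calculation. We use a switching instead: insert an element, and delete a maximal matching of the pairs that obstruct it. This is a combinatorial form of the size bias method for tail bounds~\cite{AB,CGJ,GG}. The few cosets to which it does not apply are dismissed by symmetry.

For the 1-statement, the proof in~\cite{BCMS} starts from the stability theorem mentioned above. We prove directly a stronger conclusion in the range that we need. The argument is modelled on the spectral method by which Alon, Balogh, Morris and Samotij~\cite{ABMS} counted sum-free sets in groups of even order, which in turn builds on~\cite{Alon,KW,LLS}. It combines Sapozhenko's greedy construction of containers in graphs~\cite{Sap} with the eigenvalue bound of Alon and Chung~\cite{AC}.

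It then remains to exclude small improvements of the sets $A \cap \O$. In~\cite{BCMS} this requires an enumeration of the sets whose Cayley graphs have unusually few edges, followed by a long case analysis. We observe that every set contains a fairly large subset whose Cayley graphs are almost edge-disjoint, and apply Janson's inequality to that subset alone. Finally, the second moment calculation for the hypergeometric distribution, which is used in~\cite{BCMS} to sum over cosets, is replaced by Harris's inequality and a short sprinkling argument. The idea of using Harris's inequality in this way is due to DeMarco and Kahn~\cite{DMK}, who applied it to maximum cuts; nearly maximum cuts are controlled by adding random edges in~\cite{HSZ}.

Section~\ref{sec:prelim} contains the tools, and Section~\ref{sec:edges} the calculation that produces $\lambda$. We prove the 0-statement in Section~\ref{sec:zero}, the stability result in Section~\ref{sec:stability}, and the 1-statement in Section~\ref{sec:one}.

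\section{Preliminaries}\label{sec:prelim}

Throughout, $\eps \in (0,1/10)$ is fixed, $n$ is large, $G$ is an abelian group of order $2n$, and $A$ is a $p$-random subset of $G$. All asymptotic estimates are uniform in everything except $\eps$. The letters $\O$ and $\O'$ denote odd cosets, and $\E = G \setminus \O$.

\subsection{Probabilistic tools}

The following three inequalities can all be found in~\cite[Chapter~2]{JLR}.

\begin{Chernoff}
If $X$ is binomial with mean $\mu$, and $t > 0$, then
$$\Pr\big(|X-\mu| \ge t\big) \le 2\exp\big(-t^2/(2\mu+t)\big).$$
\end{Chernoff}

\begin{Harris}
If $\B$ is an increasing event and $\C$ a decreasing event in a finite family of independent Bernoulli variables, then $\Pr(\B \cap \C) \le \Pr(\B)\Pr(\C)$.
\end{Harris}

We need the third only for graphs. It is the usual bound $\exp(-\mu^2/\overline{\Delta})$, with $\mu = q^2e(H)$ and $\overline{\Delta} \le (1+2dq)\mu$.

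\begin{Janson}
If $H$ is a graph of maximum degree at most $d$, then a $q$-random subset of $V(H)$ is independent with probability at most $\exp\big(-q^2e(H)/(1+2dq)\big)$.
\end{Janson}

\subsection{Group-theoretic facts}

Write $r(\O) = |R \cap \O|$.

\begin{fact}\label{fact:group}
The following hold.
\begin{itemize}
\item[$(a)$] There are $r-1 < 2n$ odd cosets, and $|\O \setminus \O'| = n/2$ whenever $\O \ne \O'$.
\item[$(b)$] For any $\O$ and $\O'$, some permutation of the set $G$ permutes the odd cosets and sends $\O$ to $\O'$.
\item[$(c)$] $r(\O) \in \{0,r/2\}$, and $r(\O)=0$ for at most $2n/r$ odd cosets.
\end{itemize}
\end{fact}

\begin{proof}
The quotient $G/2G$ is a vector space over $\mathbb{F}_2$ with $r$ elements, and the odd cosets are the preimages of the complements of its hyperplanes. This gives~$(a)$. The linear automorphisms of $G/2G$ act transitively on hyperplanes, and each lifts to a permutation of $G$ because the fibres have equal size. This gives~$(b)$. For~$(c)$, note that $R \cap \E$ has index $1$ or $2$ in $R$, and that there are at most $|G/R| = 2n/r$ homomorphisms from $G/R$ to $\Z_2$.
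\end{proof}

\subsection{The location of the threshold}\label{sec:constant}

Since $0 < \beta \le 2$ and $\alpha \le 1+o(1)$, we have $1/3 \le \lambda \le 1+o(1)$. Fix $0 < \delta < \eps/2$. If $\beta < \delta$, then $\lambda^{(\delta)}(G) = \max\{1/3,\alpha-1/2\}$, and so
$$\lambda^{(\delta)}(G) \le \lambda \le \lambda^{(\delta)}(G)/(1-\delta/3).$$
If $\beta \ge \delta$, then $\alpha = 1+o(1)$, and $\lambda = \lambda^{(\delta)}(G)+o(1)$ because $1/(3-\beta) \le 2/(4-\beta)$. In both cases $|\lambda/\lambda^{(\delta)}(G) - 1| \le \eps/2$ for large $n$. Hence Theorem~\ref{thm:main}, applied with $\eps/2$, implies Theorem~\ref{thm:BCMS} for $\eps < 1/10$, and therefore for all $\eps>0$.

\section{Edge counts in Cayley graphs}\label{sec:edges}

For $x \in G$, let $\HH_x$ be the graph on $G$ in which distinct $a$ and $b$ are adjacent if one of $x,a,b$ is the sum of the other two; that is, if $x \in \{a+b,\,a-b,\,b-a\}$. Each $\HH_x$ has maximum degree at most~$3$, and each pair is an edge of at most three of these graphs. Given $\O$ and $x \in \E \setminus \{0\}$, we write $\G_x = \HH_x[\O]$, and set
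$$\Phi(\O) \,=\, \sum_{x \in \E \setminus \{0\}} n^{-\lambda e(\G_x)/n}.$$
When $p^2n = \lambda \log n$, one should think of $p\,\Phi(\O)$ as the expected number of elements of $A \cap \E$ that can be added to $A \cap \O$. Adapting a definition from~\cite{BCMS}, we call $\O$ \emph{nice} if $r(\O) = r/2$ or $r \le n^{2/3}$. The next proposition is the only place in the proof of Theorem~\ref{thm:main} where the formula for $\lambda$ is used.

\begin{prop}\label{prop:edges}
For every $\O$ we have $n/2 \le e(\G_x) \le 3n/2$ for all $x \in \E \setminus \{0\}$, and $\Phi(\O) \le n^{1/2+o(1)}$. If $\O$ is nice, then also $\Phi(\O) \ge n^{1/2-o(1)}$.
\end{prop}

\begin{proof}
A vertex $a$ of $\G_x$ is adjacent to $a+x$ and $a-x$, which coincide exactly when $x \in R$. It has one further neighbour, $x-a$, unless $2a \in \{0,x,2x\}$. So all degrees are between $1$ and $3$. Moreover, writing $\ell(x) = |\{a \in \O : 2a = x\}|$, we obtain (as in~\cite[Lemma~3.3]{BCMS})
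\begin{equation}\label{eq:edges}
2e(\G_x) = \begin{cases} 2n - r(\O) - \ell(x) & \text{if } x \in R,\\ 3n - 2r(\O) - \ell(x) & \text{if } x \notin R.\end{cases}
\end{equation}

Since $\sum_x \ell(x) = n$, the elements with $\ell(x) > \sqrt{n}$ contribute at most $\sqrt{n}$ to $\Phi(\O)$. For the others we use~\eqref{eq:edges} and the bound $r(\O) \le \beta n/2$. As $|R| = n^\alpha$, this gives
$$\Phi(\O) \,\le\, \sqrt{n} + n^{\alpha - \lambda(4-\beta)/4 + o(1)} + n^{1-\lambda(3-\beta)/2+o(1)} \,\le\, n^{1/2+o(1)}.$$

Now let $\O$ be nice, so that $r(\O) = \beta n/2 - o(n)$. Then $e(\G_x) \le (4-\beta)n/4 + o(n)$ for $x \in R$, and $e(\G_x) \le (3-\beta)n/2+o(n)$ for all $x$, since $\beta \le 2$. If $\lambda = 1/(3-\beta)$, then each of the $n-1$ terms of $\Phi(\O)$ is at least $n^{-1/2-o(1)}$. Otherwise $\lambda = (4\alpha-2)/(4-\beta)$, so $\alpha > 1/2$, and there are at least $r/2-1 = n^{\alpha-o(1)}$ terms with $x \in R$, each of which is at least $n^{1/2-\alpha-o(1)}$.
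\end{proof}

\section{Proof of the 0-statement}\label{sec:zero}

Very small values of $p$ will be handled by deletion, so the main case is
\begin{equation}\label{eq:range}
\frac{1}{\sqrt{n}\log n} \,\le\, p \,\le\, (1-\eps)\sqrt{\frac{\lambda \log n}{n}}.
\end{equation}

\begin{prop}\label{prop:zero}
If~\eqref{eq:range} holds, then with high probability for every nice $\O$ there is an $x \in A \cap \E$ such that $(A \cap \O) \cup \{x\}$ is sum-free.
\end{prop}

The following lemma explains why the nice cosets are enough.

\begin{lemma}\label{lem:nice}
With high probability, some nice coset maximizes $|A \cap \O|$.
\end{lemma}

\begin{proof}
We may assume that $r > n^{2/3}$. Choose $\O^*$ uniformly at random from the cosets that maximize $|A \cap \O|$. The law of $A$ is invariant under all permutations of $G$, so by Fact~\ref{fact:group}$(b)$ the coset $\O^*$ is uniformly distributed over the $r-1$ odd cosets. By Fact~\ref{fact:group}$(c)$, it fails to be nice with probability at most $2n/(r(r-1)) = o(1)$.
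\end{proof}

Fix a nice coset $\O$. Given $X \subset G$, say that $x$ is \emph{free} in $X$ if $0 \ne x \in X \cap \E$ and $X$ contains no edge of $\G_x$. Let $\F(L)$ be the family of sets $X \subset G$ that have at most $L$ free elements and satisfy $e(\HH_z[X]) \le L$ for every $z \in G$. Here is the switching.

\begin{lemma}\label{lem:switch}
If~\eqref{eq:range} holds and $L \ge 3$, then
$$\Pr\big(A \in \F(L)\big) \,\le\, L^3 n^{-\eps/7} \cdot \Pr\big(A \in \F(L^3)\big).$$
\end{lemma}

\begin{proof}
Fix $x \in \E \setminus \{0\}$. For each $X \in \F(L)$, choose a maximal matching $M$ in $\G_x[X \cap \O]$, and set
$$X' = \big(X \setminus V(M)\big) \cup \{x\}.$$
By the maximality of $M$, the element $x$ is free in $X'$.

We claim that $X' \in \F(L^3)$. Only one element has been added, so $e(\HH_z[X']) \le L+3$ for every $z$. Suppose that $y \ne x$ is free in $X'$ but not in $X$. Then $\G_y$ has an edge $\{a,b\} \subset X$ with $a \in V(M)$, and so $y$ is the unique endpoint in $\E$ of the edge $\{y,b\}$ of $\HH_a[X]$. There are at most $2L$ choices for $a$, and then at most $L$ for this edge. Thus $X'$ has at most $L+1+2L^2 \le L^3$ free elements, as claimed.

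Put $\rho = p/(1-p)$. The set $X$ is determined by $X'$, the matching $M$, and whether or not $x \in X$. The ratio $\Pr(A=X)/\Pr(A=X')$ equals $\rho^{2|M|}$ if $x \in X$, and $\rho^{2|M|-1}$ otherwise. Since $1+1/\rho = 1/p$ and $\sum_{M \subset E(\G_x)} \rho^{2|M|} \le \exp(\rho^2e(\G_x))$, it follows that
$$p\exp\big(-\rho^2e(\G_x)\big) \cdot \Pr\big(A \in \F(L)\big) \,\le\, \Pr\big(A \in \F(L^3) \text{ and $x$ is free in } A\big).$$

Now sum over $x$. The right-hand sides add up to at most $L^3\,\Pr(A \in \F(L^3))$. For the left-hand sides, note that $\rho^2n \le (1-\eps)\lambda\log n$ and $\lambda e(\G_x) \ge n/6$. Hence, by Proposition~\ref{prop:edges} and~\eqref{eq:range},
$$\sum_{x \in \E \setminus \{0\}} p\exp\big(-\rho^2e(\G_x)\big) \,\ge\, p\,n^{\eps/6}\,\Phi(\O) \,\ge\, n^{\eps/7},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
Let $L = (\log n)^2$. For each nice $\O$, applying Lemma~\ref{lem:switch} successively to $L, L^3, L^9, \ldots$, a total of $\lceil 28/\eps \rceil$ times, gives
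$$\Pr\big(A \in \F(L)\big) \,\le\, L^{O(1)}n^{-4} \,\le\, n^{-3}.$$
Next, $\HH_z$ has at most $3n$ edges, each meeting at most four others. So if $e(\HH_z[A]) > L$ then $\HH_z[A]$ contains a matching with $m = \lceil L/5 \rceil$ edges. As $p^2n = O(\log n)$, this has probability at most
$$\binom{3n}{m}p^{2m} \,\le\, \bigg(\frac{3ep^2n}{m}\bigg)^m \,\le\, n^{-3}.$$
By a union bound over $z$ and $\O$, with high probability $A$ has more than $L$ free elements with respect to every nice $\O$.

The expected number of $a \in G$ with $a,2a \in A$ is at most $2p^2n+p = o(L)$, so with high probability there are at most $L$ of them. Thus each nice $\O$ has a free element $x$ that is not of the form $2a$ with $a \in A$. A solution of $u+v=w$ in $(A \cap \O) \cup \{x\}$ has either zero or two of its terms in $\O$. The first case forces $x=0$. In the second, either $x = 2a$ for some $a \in A$, or $A$ contains an edge of $\G_x$. None of these holds, so the set is sum-free.
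\end{proof}

\begin{proof}[Proof of the $0$-statement]
If~\eqref{eq:range} holds, then by Proposition~\ref{prop:zero} and Lemma~\ref{lem:nice}, with high probability $A$ has a sum-free subset larger than $\max_\O |A \cap \O|$, as required.

Otherwise $pn \ge (\log n)^2$ and $p^2n = o(1)$. The expected number of solutions of $x+y=z$ in $A$ is then $O(p^3n^2+p^2n+p) = o(pn)$. Deleting an element from each, we find with high probability a sum-free subset of size $(2-o(1))pn$. On the other hand, by Chernoff's inequality, with high probability $|A \cap \O| \le 3pn/2$ for every $\O$.
\end{proof}

\section{Sparse stability for sum-free sets}\label{sec:stability}

For the rest of the paper we assume that $p \ge (1+\eps)\sqrt{\lambda\log n/n}$, and write
$$D = p^2n, \qquad s = D^{1/4}/p \qquad \text{and} \qquad c = 10^{-3}.$$
Note that $D \ge (\log n)/3$ and $s \ge n^{1/4}$, and that both $s$ and $n/s$ are $o(pn)$.

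\begin{prop}\label{prop:stability}
With high probability, for every sum-free $B \subset A$ with $|B| \ge (1-c/3)pn$ there is an odd coset $\O$ such that $|B \setminus \O| \le s$.
\end{prop}

Call a non-empty set $S \subset G$ \emph{balanced} if $\Re\sum_{x \in S}\chi(x) \ge -(1-4c)|S|$ for every character $\chi$ of $G$. We will show that a counterexample $B$ has a small balanced subset, and that this confines $B$ to one of a few sets of size at most $(1-c)n$. We begin with the second step. For $S,F \subset G$, define
$$C(S,F) = \Big\{ y \in G \setminus (F+S) \,:\, \big|(y+S) \setminus (F+S)\big| \le c|S| \Big\}.$$

\begin{lemma}\label{lem:container}
Let $B$ be sum-free and let $S \subset B$ be balanced. Then there is a set $F \subset B$ with $|F| \le 2n/(c|S|)$ such that $B \subset C(S,F)$ and $|C(S,F)| \le (1-c)n$.
\end{lemma}

\begin{proof}
Start with $F = \emptyset$, and as long as some $b \in B$ satisfies $|(b+S) \setminus (F+S)| > c|S|$, add such an element to $F$. Each step increases $|F+S|$ by more than $c|S|$, which gives the bound on $|F|$. Since $B$ is sum-free it is disjoint from $F+S$, so at the end $B \subset C := C(S,F)$.

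Let $\gamma = |C|/(2n)$ and $\widehat{C}(\chi) = \frac{1}{2n}\sum_{y \in C}\overline{\chi(y)}$. Then $\widehat{C}(\chi) = \gamma$ for the trivial character, and $\sum_\chi|\widehat{C}(\chi)|^2 = \gamma$ by Parseval's identity. For each $y \in C$, at most $c|S|$ elements $x \in S$ have $y+x \in C$. Therefore
$$c\gamma \,\ge\, \frac{1}{2n|S|}\sum_{x \in S}|C \cap (C-x)| \,=\, \sum_\chi |\widehat{C}(\chi)|^2 \cdot \frac{1}{|S|}\Re\sum_{x \in S}\chi(x) \,\ge\, \gamma^2 - (1-4c)(\gamma-\gamma^2).$$
It follows that $\gamma \le (1-3c)/(2-4c) \le (1-c)/2$.
\end{proof}

\begin{lemma}\label{lem:balanced}
With high probability, every $B \subset A$ such that $|B| \ge 0.99pn$ and $|B \setminus \O| > s$ for all $\O$ has a balanced subset $S$ with $s \le |S| \le 3s$.
\end{lemma}

\begin{proof}
For each character $\chi$, let $Z_\chi = \{x \in G : \Re\chi(x) < -1/\sqrt{2}\}$. This set is empty if $\chi$ is trivial, and is the odd coset $G \setminus \ker\chi$ if $\chi$ has order~$2$. If $\chi$ has order $m \ge 3$ then $|Z_\chi| \le 4n/5$, because an open quarter of the unit circle contains at most $\lceil m/4 \rceil \le 2m/5$ of the $m$th roots of unity. Together with Fact~\ref{fact:group}$(a)$, this shows that the sets
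\begin{equation}\label{eq:sets}
Z_\chi \quad (\chi \text{ not of order } 2) \qquad \text{and} \qquad Z_\chi \cap Z_{\chi'} \quad (\chi \ne \chi')
\end{equation}
all have size at most $4n/5$. There are $O(n^2)$ of them, so by Chernoff's inequality, with high probability each contains at most $0.81pn$ elements of $A$. Assume that this holds, and let $B$ be as in the statement. Then at least $0.18|B|$ elements of $B$ lie outside each set in~\eqref{eq:sets}.

Let $\psi$ be a character that minimizes $|B \setminus Z_\psi|$. For every $\chi \ne \psi$ we have
$$|B \setminus Z_\chi| \,\ge\, \tfrac12\big|B \setminus (Z_\chi \cap Z_\psi)\big| \,\ge\, 0.09|B|.$$
By Chernoff's inequality and the bound $s \ge n^{1/4}$, an $(s/|B|)$-random subset $S_1$ of $B$ satisfies, with positive probability, $|S_1| \le 3s/2$ and $|S_1 \setminus Z_\chi| \ge s/20$ for all $\chi \ne \psi$. Fix such a set $S_1$. Also $|B \setminus Z_\psi| > s$: this holds by assumption if $\psi$ has order~$2$, and because $0.18|B| > s$ otherwise. So we may choose $S_2 \subset B \setminus Z_\psi$ with $|S_2| = \lceil s \rceil$.

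The set $S = S_1 \cup S_2$ has $s \le |S| \le 3s$, and $|S \setminus Z_\chi| \ge |S|/60$ for every $\chi$. Since $\Re\chi \ge -3/4$ outside $Z_\chi$, we get $\Re\sum_{x \in S}\chi(x) \ge -|S|+|S|/240$. Hence $S$ is balanced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Let $m = \lceil 3s+2n/(cs) \rceil = o(pn)$. Suppose that the conclusion of Lemma~\ref{lem:balanced} holds, and that $B$ is a counterexample to the proposition. By Lemma~\ref{lem:container}, there is a pair $(S,F)$ with $|S \cup F| \le m$ and $|C(S,F)| \le (1-c)n$ such that
$$S \cup F \subset A \qquad \text{and} \qquad \big|A \cap \big(C(S,F) \setminus (S \cup F)\big)\big| \,\ge\, |B|-m \,\ge\, (1-c/2)pn.$$
For a fixed pair these two events are independent, and the second has probability $e^{-\Omega(pn)}$ by Chernoff's inequality. The probability that such a pair exists is therefore at most
$$e^{-\Omega(pn)}\sum_{i=0}^m\binom{2n}{i}3^ip^i \,\le\, e^{-\Omega(pn)}\bigg(\frac{6epn}{m}\bigg)^m \,=\, e^{-\Omega(pn)+o(pn)} \,=\, o(1),$$
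as required.
\end{proof}

\section{Proof of the 1-statement}\label{sec:one}

Following~\cite{BCMS}, we consider two events for each $\O$ and each $k \ge 1$.
\begin{itemize}
\item $\B_k^\O$: there are sets $S \subset A \cap (\E \setminus \{0\})$ and $T \subset \O$, with $|T| \le |S| = k$, such that $(A \cap \O) \setminus T$ is independent in $\G_x$ for every $x \in S$.
\item $\C_k^\O$: we have $|A \cap \O'| \le |A \cap \O|+k$ for every $\O'$.
\end{itemize}
We will bound their probabilities separately, and combine the bounds by Harris's inequality.

\begin{lemma}\label{lem:local}
For every $\O$ and every $1 \le k \le s$, we have $\Pr(\B_k^\O) \le e^{-\eps(D+k)/10}$.
\end{lemma}

\begin{proof}
Put $\omega = \sqrt{D}$ and $j = \lceil k/\omega \rceil$. Call a sequence $x_1,\ldots,x_j$ of distinct elements of $\E \setminus \{0\}$ \emph{good} if the graph $H = \G_{x_1} \cup \cdots \cup \G_{x_j}$ satisfies
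$$e(H) \,\ge\, \bigg(1-\frac{10}{\omega}\bigg)\sum_{i=1}^je(\G_{x_i}).$$

We claim that every $S \subset \E \setminus \{0\}$ of size $k$ contains a good sequence. Suppose that $x_1,\ldots,x_i$ have been chosen, where $0 \le i < j$. The union of their graphs has at most $3in/2$ edges, and each of these edges lies in at most three graphs $\G_x$. So the number of $x$ for which $\G_x$ shares more than $5n/\omega$ edges with this union is at most $i\omega < k$. Let $x_{i+1}$ be any other element of $S$. Since $e(\G_x) \ge n/2$ for all $x$, the resulting sequence has distinct terms and is good.

Thus, if $\B_k^\O$ holds, then $A$ contains a good sequence for which $H[A \cap \O]$ has a vertex cover of size at most $k$. Fix a good sequence. It lies in $A$ with probability $p^j$, independently of $A \cap \O$. To bound the probability that the cover exists we use a standard device from percolation (see~\cite{ACCFR}): delete each element of $A \cap \O$ independently with probability $1/\omega$. What remains is a $(1-1/\omega)p$-random subset of $\O$. Given that the cover exists, this set is independent in $H$ with probability at least $\omega^{-k}$. As $H$ has maximum degree at most $3j$, Janson's inequality shows that the cover exists with probability at most
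$$\omega^k\exp\bigg(-\frac{t}{n}\sum_{i=1}^je(\G_{x_i})\bigg), \qquad \text{where} \qquad t = \frac{(1-1/\omega)^2(1-10/\omega)}{1+6jp} \cdot D.$$
Summing over good sequences, and using $k \le \omega j$, we obtain
\begin{equation}\label{eq:local}
\Pr(\B_k^\O) \,\le\, \bigg(\omega^\omega \cdot p\sum_{x \in \E \setminus \{0\}}e^{-te(\G_x)/n}\bigg)^j.
\end{equation}

Since $k \le s$, we have $jp \le p+D^{-1/4}$. If $p \le n^{-1/3}$, then $t = (1-o(1))D$, while $\lambda\log n \le (1-\eps)D$. If $p > n^{-1/3}$, then $t \ge D/8$ and $\lambda\log n = o(D)$. In both cases $t \ge \lambda\log n+\eps D/2$, and so the sum in~\eqref{eq:local} is at most $e^{-\eps D/4}\,\Phi(\O)$. Moreover $\omega^\omega = e^{o(D)}$, and $p\,\Phi(\O) \le \sqrt{D}\,n^{o(1)} = e^{o(D)}$ by Proposition~\ref{prop:edges}. Hence $\Pr(\B_k^\O) \le e^{-\eps Dj/5}$, and the lemma follows because $Dj \ge \max\{D,k\}$.
\end{proof}

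The second lemma says that, on average, only a bounded number of cosets come close to maximizing $|A \cap \O|$. The reason is that a slight increase in the density on such a coset makes it the unique maximizer, but hardly changes the measure.

\begin{lemma}\label{lem:gap}
If $D \le (\log n)^2$ and $k \le (\log n)^2$, then $\sum_\O\Pr(\C_k^\O) \le 3$.
\end{lemma}

\begin{proof}
Let $\U_\O$ be the family of sets $X \subset G$ such that $|X \cap \O| \le pn+n^{1/3}$, and $|X \cap \O| > |X \cap \O'|$ for all $\O' \ne \O$. These families are pairwise disjoint, so it suffices to prove that
\begin{equation}\label{eq:gap}
\Pr(\C_k^\O) \,\le\, 2\,\Pr(A \in \U_\O)+n^{-2} \qquad \text{for every } \O.
\end{equation}

Let $A'$ be the union of $A$ and an independent $q$-random subset of $\O$, where $q = n^{-9/10}$. For each $\O' \ne \O$, the number of elements of $A' \setminus A$ in $\O \setminus \O'$ is binomial with mean $(1-p)qn/2 \ge n^{1/10}/3$. Also $|A' \cap \O|$ is binomial with mean at most $pn+n^{1/10}$, and $pn \le \sqrt{n}\log n$. So by Chernoff's inequality, with probability at least $1-n^{-2}$, all of the former numbers exceed $k$ and $|A' \cap \O| \le pn+n^{1/3}$. If this happens and $\C_k^\O$ holds, then $A' \in \U_\O$.

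Finally, if $X \in \U_\O$ and $m = |X \cap \O|$, then
$$\frac{\Pr(A'=X)}{\Pr(A=X)} \,=\, \bigg(1+\frac{q(1-p)}{p}\bigg)^m(1-q)^{n-m} \,\le\, \exp\bigg(\frac{q(m-pn)}{p}\bigg) \,\le\, \exp\big(n^{-1/15}\big) \,\le\, 2,$$
since $p \ge n^{-1/2}$. Thus $\Pr(A' \in \U_\O) \le 2\,\Pr(A \in \U_\O)$, which proves~\eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of the $1$-statement]
With high probability $\max_\O|A \cap \O| \ge (1-c/3)pn$, and the conclusion of Proposition~\ref{prop:stability} holds. Assume this, and let $B \in \SF(A)$. Then $k := |B \setminus \O| \le s$ for some $\O$. If $k=0$ then $B = A \cap \O$, as desired. Otherwise, put $S = B \cap \E$ and $T = (A \cap \O) \setminus B$. For every $\O'$ we have
$$|A \cap \O'| \,\le\, |B| \,=\, |A \cap \O|+k-|T|.$$
So $\C_k^\O$ holds, and taking $\O' = \O$ shows that $|T| \le k$. Since $B$ is sum-free, $0 \notin S$, and the sets $S$ and $T$ witness $\B_k^\O$. It is therefore enough to show that
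\begin{equation}\label{eq:final}
\sum_{1 \le k \le s}\sum_\O\Pr\big(\B_k^\O \cap \C_k^\O\big) = o(1).
\end{equation}

The event $\B_k^\O$ is preserved by adding elements of $\E$ to $A$ and by removing elements of $\O$ from $A$. The event $\C_k^\O$ is preserved by the opposite operations, since these do not increase any of the differences $|A \cap \O'|-|A \cap \O|$. Harris's inequality, applied to the random set $A \,\triangle\, \O$, and Lemma~\ref{lem:local} therefore give
$$\sum_\O\Pr\big(\B_k^\O \cap \C_k^\O\big) \,\le\, e^{-\eps(D+k)/10}\sum_\O\Pr(\C_k^\O).$$
If $D+k \le (\log n)^2$, then the last sum is at most $3$, by Lemma~\ref{lem:gap}. Otherwise it is at most $2n \le e^{\eps(D+k)/20}$. Hence the left-hand side of~\eqref{eq:final} is at most
$$3\sum_{k \ge 1}e^{-\eps(D+k)/20} \,=\, O\big(e^{-\eps D/20}\big) \,=\, o(1).$$
This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:BCMS}.
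\end{proof}

\end{document}
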